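\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
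\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}

\title[The existence criterion for Mabuchi solitons]
{A short proof of the existence criterion for Mabuchi solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hisamoto's theorem that the existence of a Mabuchi
soliton on a Fano manifold is equivalent to uniform relative D-stability.
The automorphisms are controlled by one increasing, upper semicontinuous
functional, and the weight in the equation is removed by passing to a bundle
over $\P^1$. Stability is then applied to a single test configuration, and
the inequality of arithmetic and geometric means finishes the proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano manifold $X$ carries a K\"ahler-Einstein metric exactly when it is
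K-polystable \cite{CDS15}, \cite{Tian15}. Mabuchi \cite{Mab01} proposed a
substitute which can exist when the Futaki invariant does not vanish. For a
K\"ahler form $\omega\in c_1(X)$, let $\rho$ be determined by
\[
\Ric\omega-\omega=dd^c\rho,\qquad \int_X e^\rho\omega^n=\int_X\omega^n .
\]
Then $\omega$ is a \emph{Mabuchi soliton} if the gradient of $e^\rho$ is
holomorphic. The subject of this paper is the following theorem.

\begin{thmA}[Hisamoto \cite{His19}]
For a Fano manifold $X$, the existence of a Mabuchi soliton is equivalent to
uniform relative D-stability with respect to equivariant test configurations.
\end{thmA}

The stability condition is that of \cite{His19} and is recalled in
Definition \ref{stability}. It involves only the test configurations
equivariant under the whole centralizer $G$ of the extremal vector field, and
it measures them modulo the central torus $T$ of $G$.

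The proof in \cite{His19}, which incorporates an argument of C.~Li
\cite{Li22}, extends the variational method of Berman, Boucksom and Jonsson
\cite{BBJ21}. So does the proof of the more general theorem of Han and Li
\cite{HL23}. One develops pluripotential theory with a weight \cite{BWN14},
and constructs a destabilizing geodesic ray from the convexity of a modified
K-energy and the compactness of sets of bounded entropy. The ray is
approximated by a sequence of test configurations, whose log canonical
thresholds are controlled by valuations. Finally one has to bound the optimal
twists of these test configurations by $T$, and to show that the twisted limit
ray is not trivial. Shorter proofs were found by K.~Zhang \cite{Zha24}, using
quantization, and by Darvas and Zhang \cite{DZ24}, using only the D-energy.
Both start from the inequality $\delta>1$, which on a Fano manifold excludes
holomorphic vector fields, and both name the equivariant case as a further
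problem.

Our proof uses neither weighted pluripotential theory, nor the K-energy, nor
the valuative theory of multiplier ideals, and it takes no limit of test
configurations or of twists. It has three ingredients.

First, we write the reduced J-energy as $\Lambda-E_\eta$, where $E_\eta$ is the
modified Monge-Amp\`ere energy and
\[
\Lambda(\phi)=\inf_{\s\in T}\,\sup_X(\s^*\phi-\phi_0).
\]
Coercivity of the modified D-energy $L-E_\eta$ then reads
$L\geq(1-\e)E_\eta+\e\Lambda-C$. The right-hand side is \emph{increasing and
upper semicontinuous}. Lower bounds for it therefore pass to weak limits and
to approximations from above, and this is all that has to be said about
automorphisms. If coercivity fails, a weak limit of geodesics gives a ray with
$L\leq-t\leq E_\eta$ and $\Lambda\geq0$. This ray serves for both directions
of Theorem A.

Second, the ray determines one $G$-equivariant test configuration, through
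the integrability of sections of a fixed multiple of $-K_X$. Stability of this
test configuration contradicts $L\leq -t$ by a pointwise inequality between
four functions, see \eqref{AMGM}.

Third, the weight in Mabuchi's equation is affine and rational. The equation is
thus an ordinary Monge-Amp\`ere equation on an $X$-bundle over $\P^1$, and
existence, regularity and slope formulas can be quoted in their classical form.

Several ideas are borrowed. The overall plan, and the use of Demailly's
approximation \cite{Dem92} for a ray, are from \cite{BBJ21}. That weak limits
of geodesics can replace the K-energy is from \cite{DZ24}. Comparing a
potential with its Bergman approximation by H\"older's inequality goes back to
\cite{DK01} and is central in \cite{Zha24}. The bundle construction is due to
Donaldson \cite{Don05}, and it is applied to weighted problems in \cite{HL23},
\cite{Yao19} and \cite{AJL23}. The reduced J-energy is Hisamoto's; see
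\cite{Yao19} for its convex geometry. The equivalence between existence and
coercivity, which we reprove, is due in a slightly different form to Li and
Zhou \cite{LZ19}, and our derivation of coercivity follows the scheme of
Darvas and Rubinstein \cite{DR17}. What we believe to be new is the use of the
monotonicity of $\Lambda$, and the argument of Section \ref{main} with a single
test configuration.

Apart from the basic properties of the extremal vector field and of test
configurations, the results we quote are (F1)--(F5) in Section \ref{weight},
the unweighted slope formulas \eqref{classical}, the coherence of multiplier
ideals, and the Ohsawa-Takegoshi theorem.

\section{Mabuchi soliton and coercivity}

\subsection{Notation}

Let $n=\dim X$, $V=(-K_X)^n$ and
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Metrics $\phi$ on $-K_X$ are
written additively, so that $\omega_\phi=dd^c\phi$ is the curvature and
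$e^{-\phi}$ is a volume form. If $\omega_\phi$ is K\"ahler, the probability
measures
\[
\MA(\phi)=V^{-1}\omega_\phi^n,\qquad \mu_\phi=\frac{e^{-\phi}}{\int_Xe^{-\phi}}
\]
are related by $\mu_\phi=e^\rho\MA(\phi)$.

Automorphisms of $X$ act on $-K_X$ by the canonical lift, and
$\Aut(X,-K_X)=\Aut(X)\times\G_m$. Let $\xi$ be a one-parameter subgroup of this
product. A section $s$ of $-mK_X$ has \emph{weight} $a$ if
$\xi(\tau)^*s=\tau^as$. If $\phi$ is invariant under the circle of $\xi$, the
Hamilton function is
\[
h_\xi=\frac{d}{dt}\Big\vert_{t=0}\xi(e^{t/2})^*\phi .
\]
Its range does not depend on the K\"ahler metric $\phi$. The definition
extends linearly to real combinations of commuting subgroups. We write $1$ for
the scaling of the fibers with $h_1=1$.

Fix a maximal torus of $\Aut(X,-K_X)$. The \emph{extremal vector field}
\cite{FM95} is the rational one-parameter subgroup $\eta$ of this torus such
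that
\begin{equation}\label{extremal}
\int_Xh_\xi(1+h_\eta)\MA(\phi)=\int_Xh_\xi\,\mu_\phi
\end{equation}
for every $\xi$ in the torus. Here $\phi$ is any K\"ahler metric invariant
under the circles of $\xi$ and $\eta$; neither side depends on it. Taking
$\xi=1$ gives $\int_Xh_\eta\MA(\phi)=0$. Put
\[
m_X=\min_X(1+h_\eta),\qquad M_X=\max_X(1+h_\eta).
\]
Choose an integer $k>0$ such that $\zeta=k(1+\eta)$ is integral, and let
$S\subset\Aut(X)$ be the image of the circle of $\zeta$. The vector field of a
Mabuchi soliton is conjugate to $\eta$ \cite{Mab01}. Hence $X$ admits a Mabuchi
soliton if and only if some $S$-invariant K\"ahler metric satisfies
\begin{equation}\label{soliton}
(1+h_\eta)\MA(\phi)=\mu_\phi .
\end{equation}
From now on a \emph{soliton} is a solution of \eqref{soliton}. Both sides of
Theorem A imply $m_X>0$, so \emph{we assume $m_X>0$ throughout}.

Let $G$ be the centralizer of $\eta$ in $\Aut(X)$, or its identity component;
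the proof is the same for the two choices. It is a linear algebraic group.
Let $K$ be a compact subgroup with $S\subset K\subset G$, and fix a
$K$-invariant K\"ahler metric $\phi_0$. Write $\omega_0=\omega_{\phi_0}$ and
$\mu_0=\mu_{\phi_0}$, and measure sections of $-mK_X$ with $m\phi_0$. A
\emph{potential} is a $K$-invariant $\omega_0$-psh function $u$; it corresponds
to the metric $\phi_0+u$. Potentials carry the $L^1$-topology, and $\cP$ is the
set of bounded ones.

\subsection{Removing the weight}\label{weight}

Let $Y$ be the quotient of $X\times(\C^2\setminus\{0\})$ by the action
$\tau\cdot(x,z)=(\zeta(\tau)^{-1}x,\tau z)$ of $\G_m$. It is an $X$-bundle over
$\P^1$, and $-K_X$ descends to a line bundle $L_Y$ on it. The group
$U(2)\times G$ acts on $(Y,L_Y)$. We identify $X$ with the fiber over $[1:0]$,
on which the stabilizer in $U(2)$ acts through $S$. Since $U(2)$ is transitive
on $\P^1$, every $S$-invariant function or metric on $X$ has a unique
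$U(2)$-invariant extension to $Y$. For metrics it is
\[
\phi^Y(x,z)=\big(\zeta(\abs z)^*\phi\big)(x).
\]
For an $S$-invariant measure $\nu$ on $X$, let $\nu^Y$ be the $U(2)$-invariant
measure with $\int_Yf^Y\nu^Y=\int_Xf\nu$. It is a smooth volume form if $\nu$
is.

\begin{lem}\label{bundle}
If $\phi$ is an $S$-invariant K\"ahler metric, then $\phi^Y$ is K\"ahler, of
volume $(n+1)kV$, and its normalized Monge-Amp\`ere measure is
$\big((1+h_\eta)\MA(\phi)\big)^Y$. With $\omega_Y=dd^c\phi_0^Y$, the map
$u\mapsto u^Y$ identifies potentials with $U(2)\times K$-invariant
$\omega_Y$-psh functions.
\end{lem}

\begin{proof}
In the chart $z=(1,w)$ we have $\phi^Y=\phi+\abs w^2h_\zeta+O(\abs w^4)$. Thus
along $w=0$,
\[
dd^c\phi^Y=\omega_\phi+k(1+h_\eta)\,\omega_{\rm FS},
\]
where $\omega_{\rm FS}$ is the Fubini-Study form of area one. As $m_X>0$, the
first assertion follows from $U(2)$-invariance. Any potential $u$ is a
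decreasing limit of smooth K\"ahler potentials \cite{BK07}, which can be
averaged over $K$. So $u^Y$ is $\omega_Y$-psh. The inverse map is restriction
to $X$.
\end{proof}

Let $E$ be the usual Monge-Amp\`ere energy of $(Y,\omega_Y)$, and define
\[
E_\eta(u)=E(u^Y),\qquad L(u)=-\log\int_Xe^{-u}\mu_0,\qquad D_\eta=L-E_\eta .
\]
By Lemma \ref{bundle} the differential of $E_\eta$ is $(1+h_\eta)\MA$, so
$D_\eta$ is the modified D-energy of \cite{His19}. Changing $\phi_0$ changes it
by a constant. Moreover, \eqref{soliton} is the equation
$\MA(u^Y)=\mu_{\phi_0+u}^Y$ on $Y$.

We use the following classical facts. The first four are valid on any compact
K\"ahler manifold $(Y,\omega_Y)$, and concern $\omega_Y$-psh functions.

\begin{itemize}
\item[(F1)] The function $u\mapsto\sup u$ is $L^1$-continuous, and
$\{\sup u=0\}$ is compact. The energy $E$, with values in $[-\infty,\infty)$,
is increasing and upper semicontinuous, with $E(0)=0$ and $E(u+c)=E(u)+c$. If
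$v$ is bounded, then $E(u)-E(v)\leq\int(u-v)\MA(v)$. See \cite{BBGZ13},
\cite{GZ17}.

\item[(F2)] For all $p,C>0$, the integral $\int e^{-pu}\MA(0)$ is bounded on
the set $\{\sup u=0,\ E(u)\geq-C\}$. This is the uniform form of Skoda's
theorem, since functions of finite energy have zero Lelong numbers \cite{GZ17}.

\item[(F3)] A probability measure with $L^2$ density is $\MA(v)$ for a bounded
$v$, unique up to a constant \cite{Kol98}, \cite{Kol03}. A bounded solution of
$\MA(u)=e^{-u}\nu$, with $\nu$ a smooth volume form, is smooth
\cite[Theorem 1]{ST11}.

\item[(F4)] Bounded $u^0,u^1$ are joined by a \emph{geodesic} $u^t$: the
largest path, with boundary values at most $u^0$ and $u^1$, for which
$u^{\RE z}$ is jointly $\omega_Y$-psh on the product of the strip with $Y$. It
attains the boundary values, it is convex and uniformly Lipschitz in $t$, and
$E(u^t)$ is affine \cite[Section 2]{Bern15}.
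\end{itemize}

The geodesic in (F4) inherits the symmetries of its endpoints. So any two
elements of $\cP$ are joined by a path in $\cP$ which is jointly psh and along
which $E_\eta$ is affine. We also call it a geodesic. Berndtsson's theorem
\cite[Theorems 1.1 and 1.2]{Bern15} applies to it on $X$.

\begin{itemize}
\item[(F5)] The function $L(u^t)$ is convex. If it is affine, there is a
holomorphic vector field on $X$ whose flow $F_z$ satisfies
$F_z^*(\omega_0+dd^cu^{\RE z})=\omega_0+dd^cu^0$ for $0\leq\RE z\leq1$.
\end{itemize}

By (F2) and uniform integrability, $L$ is continuous and bounded on each
compact set of potentials $\{\sup u=0,\ E_\eta(u)\geq-C\}$.

\subsection{Minimizers}

The next proof is the monotonicity of the D-energy under the Ricci iteration;
compare \cite{Rub08}, \cite{BBEGZ19}.

\begin{lem}\label{minimizer}
Let $u$ be a potential with $E_\eta(u)>-\infty$ and
$D_\eta(u)\leq\inf_\cP D_\eta$. Then $\phi_0+u$ is a smooth soliton.
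\end{lem}

\begin{proof}
Put $\mu=\mu_{\phi_0+u}$. By (F2) and (F3), the equation $\MA(v^Y)=\mu^Y$ has a
bounded solution. It is invariant by uniqueness, so $v\in\cP$. By (F1) and
Jensen's inequality,
\[
E_\eta(u)-E_\eta(v)\leq\int_X(u-v)\mu\leq\log\int_Xe^{u-v}\mu=L(u)-L(v).
\]
Since $D_\eta(u)\leq D_\eta(v)$, equality holds, and $u-v$ is constant. Thus
$u^Y$ is a bounded solution of $\MA(u^Y)=\mu^Y$. It is smooth by (F3), and
K\"ahler by the equation.
\end{proof}

\begin{lem}\label{rigidity}
Suppose that $\phi_0$ is a soliton. Then $D_\eta\geq0$ on $\cP$. If $u\in\cP$
and $\phi=\phi_0+u$ is also a soliton, there is a $K$-invariant holomorphic
vector field whose flow satisfies $F_1^*\omega_\phi=\omega_0$ and
$F_{\sqrt{-1}s}^*\,\omega_0=\omega_0$ for $s\in\R$.
\end{lem}

\begin{proof}
Let $u^t$ be the geodesic from $0$ to $u\in\cP$. As $\MA(\phi_0^Y)=\mu_0^Y$ and
$\abs{u^t}\leq Ct$, (F1) gives
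\[
D_\eta(u^t)\geq-\log\int_Xe^{-u^t}\mu_0-\int_Xu^t\mu_0\geq-C't^2 .
\]
The left-hand side is convex and vanishes at $t=0$. Hence $D_\eta(u)\geq0$.

If $\phi$ is a soliton, both endpoints are minimizers. So $D_\eta(u^t)$ is
constant and $L(u^t)$ is affine, and (F5) provides a vector field $v$ with the
two stated identities. For $\gamma\in K$, the field $\gamma_*v$ satisfies (F5)
for the same path. Differentiating at $z=0$, we see that the real and the
imaginary part of $w=v-\gamma_*v$ both preserve $\omega_0$. As $X$ is Fano,
$i_w\omega_0=\bar\partial f$ for some function $f$. Then
$\partial\bar\partial f=0$, so $f$ is constant and $w=0$.
\end{proof}

As in \cite{His19}, this gives Mabuchi's reductivity theorem \cite{Mab03}.

\begin{cor}\label{reductive}
If $\phi$ is a soliton, then $G$ is reductive and the stabilizer of $\phi$ in
$G$ is a maximal compact subgroup.
\end{cor}

\begin{proof}
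Let $K_\phi$ be the stabilizer of $\omega_\phi$ in $G$. It is compact, and it
fixes $\phi$ because it preserves $\int_Xe^{-\phi}$. For $\gamma\in G$, apply
Lemma \ref{rigidity} with $K=S$ to the solitons $\phi$ and $\gamma^*\phi$. The
flow commutes with $S$, so it lies in $G$, and we obtain $\gamma F_1\in K_\phi$
and $F_{\sqrt{-1}s}\in K_\phi$. The Zariski closure of $K_\phi$ therefore
contains every $F_z$, hence also $\gamma$. A linear algebraic group with a
Zariski dense compact subgroup is reductive, and that subgroup is maximal
compact.
\end{proof}

\subsection{Coercivity}

By Corollary \ref{reductive}, both sides of Theorem A imply that $G$ is
reductive. \emph{From now on $G$ is reductive and $K$ is a maximal compact
subgroup.} Then $K$ is Zariski dense in $G$. Let $T$ be the identity component
of the center of $G$, and let $N$ be its lattice of one-parameter subgroups.
This torus lies in the maximal torus fixed above, and its compact part lies in
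$K$. It acts on potentials by $\s\cdot u=\s^*(\phi_0+u)-\phi_0$.

\begin{lem}\label{invariance}
The functionals $L$ and $E_\eta$ are $T$-invariant on $\cP$.
\end{lem}

\begin{proof}
For $L$ this is a change of variables, since we use the canonical lift. The
difference of the energies of two bounded metrics on $L_Y$ is unchanged when
both are pulled back by $\s$. Hence
$E_\eta(\s\cdot u)-E_\eta(u)=E_\eta(\s\cdot0)$. For $\xi\in N_\R$, identity
\eqref{extremal} says that $E_\eta$ and $L$ have the same derivative along the
path $\xi(e^{t/2})\cdot0$. So $E_\eta(\s\cdot0)=L(\s\cdot0)=0$.
\end{proof}

For a potential $u$, set
\[
\Lambda(u)=\inf_{\s\in T}\,\sup_X\,(\s\cdot u).
\]
This functional is $T$-invariant and increasing, and
$\Lambda(u+c)=\Lambda(u)+c$. It is upper semicontinuous, being an infimum of
continuous functions. By Lemma \ref{invariance} we have
$E_\eta\leq\Lambda\leq\sup$ on $\cP$.

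\begin{dfn}
We call $D_\eta$ coercive if there are $\e,C>0$ such that
$D_\eta\geq\e(\Lambda-E_\eta)-C$ on $\cP$.
\end{dfn}

Both $D_\eta$ and $\Lambda-E_\eta$ are invariant under $T$ and under addition
of constants. Given $\delta>0$, these operations bring any $u\in\cP$ to the form
\begin{equation}\label{normalization}
\sup_Xu=0,\qquad -\delta\leq\Lambda(u)\leq0 .
\end{equation}

Let $\Delta$ be the unit disc with coordinate $\tau$, and put
$t=-\log\abs\tau^2$. A rotation invariant function $U$ on $\Delta\times X$ has
\emph{slices} $u^t=U(\tau,\cdot)$.

\begin{prop}\label{ray}
If $D_\eta$ is not coercive, there is an $\omega_0$-psh function $U\leq0$ on
$\Delta\times X$, invariant under rotations and under $K$, whose slices are
non-increasing in $t$ and satisfy
\begin{equation}\label{three}
L(u^t)\leq-t\leq E_\eta(u^t),\qquad \Lambda(u^t)\geq0
\end{equation}
for almost every $t>0$.
\end{prop}

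\begin{proof}
Choose $u_j\in\cP$ with $D_\eta(u_j)\leq\frac1j(\Lambda-E_\eta)(u_j)-j$,
normalized by \eqref{normalization} with $\delta=1/j$. For $t_j=-E_\eta(u_j)$
we get
\[
L(u_j)\leq-(1-1/j)\,t_j-j .
\]
In particular $L(u_j)\to-\infty$, so $t_j\to\infty$ by (F2). Let $u_j^t$,
$0\leq t\leq t_j$, be the geodesic from $0$ to $u_j$. It is nonpositive by
convexity. The constant path $u_j$ is a competitor in (F4), so
$u_j\leq u_j^t$. With (F5) and the monotonicity of $\Lambda$ this gives
\[
\sup_Xu_j^t=0,\quad E_\eta(u_j^t)=-t,\quad L(u_j^t)\leq-(1-1/j)\,t,\quad
\Lambda(u_j^t)\geq-1/j .
\]
Regard the geodesics as $\omega_0$-psh functions on
$\{e^{-t_j}<\abs\tau^2<1\}\times X$. Their slices are bounded in $L^1(X)$. So a
subsequence converges in $L^1_{\rm loc}$ to an invariant $\omega_0$-psh
function $U\leq0$, which extends across $\tau=0$. Along a further subsequence,
$u_j^t\to u^t$ in $L^1(X)$ for almost every $t$. Now \eqref{three} follows from
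the upper semicontinuity of $E_\eta$ and $\Lambda$, and from the continuity of
$L$ on $\{\sup u=0,\ E_\eta\geq-t\}$. Finally $u^t$ is convex in $t$ and
bounded above, hence non-increasing.
\end{proof}

\begin{thm}\label{analytic}
The manifold $X$ admits a soliton if and only if $D_\eta$ is coercive for some
choice of $K$ and $\phi_0$.
\end{thm}

\begin{proof}
Assume coercivity. Then $D_\eta$ is bounded below on $\cP$. Take a minimizing
sequence normalized by \eqref{normalization} with $\delta=1$. Coercivity bounds
$E_\eta$ from below along it. Any limit point satisfies the hypotheses of
Lemma \ref{minimizer}, and so defines a soliton.

Conversely, let $\phi_0$ be a soliton and let $K$ be its stabilizer, as
Corollary \ref{reductive} allows. Then $\inf_\cP D_\eta=0$ by Lemma
\ref{rigidity}. If $D_\eta$ is not coercive, take a slice $u=u^t$ satisfying
\eqref{three}. Since $D_\eta(u)\leq0$, Lemma \ref{minimizer} shows that
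$\phi_0+u$ is a soliton. The vector field given by Lemma \ref{rigidity} is
invariant under $K$, hence under $G$, so its flow lies in $T$. Therefore
$u=\s\cdot0+c$ for some $\s\in T$ and $c\in\R$. Then $c=L(u)\leq-t$, and
$\Lambda(u)=\Lambda(0)+c<0$. This contradicts \eqref{three}.
\end{proof}

\section{Uniform relative D-stability}

\subsection{Test configurations}

Our reference is \cite{BHJ17}. Test configurations $(\cX,\cL)\to\A^1$ for
$(X,-K_X)$ are normal, and $\cL$ is a relatively semiample $\Q$-line bundle.
Passing to the ample model changes none of the invariants below. A test
configuration is \emph{$G$-equivariant} if the action of $G$ on $(X,-K_X)$
extends to $(\cX,\cL)$ and commutes with the structural $\G_m$-action.

Let $(\cX,\cL)$ be $G$-equivariant, and let $m$ be sufficiently divisible. The
space $H^0(X,-mK_X)$, of dimension $N_m$, is filtered by the $G$-invariant
subspaces
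\[
F^\lambda=\{s:\ \tau^{-\lambda}s\text{ extends to a section of }m\cL\}.
\]
Choose an $L^2(\mu_0)$-orthonormal basis $s_1,\dots,s_{N_m}$ which is adapted
to this filtration and consists of eigenvectors of $T$. Let $\lambda_i$ be the
largest integer with $s_i\in F^{\lambda_i}$, let $\chi_i$ be the character of
$T$ on $s_i$, and let $a_i$ be the weight of $\zeta$. At a maximum point of
$\abs{s_i}$ we have $a_i=mh_\zeta$. Hence
\begin{equation}\label{gi}
g_i:=\frac{a_i}{km}\in[m_X,M_X].
\end{equation}
The numbers $mg_i$ are the weights of $1+\eta$. The invariants in Theorem A are
\begin{gather*}
L^\NA=\lct_{(\cX,\mathcal B)}(\cX_0)-1,\qquad
E^\NA=\lim_{m\to\infty}\frac1{N_m}\sum_i\frac{\lambda_i}m,\\
E_\eta^\NA=\lim_{m\to\infty}\frac1{N_m}\sum_ig_i\frac{\lambda_i}m,\qquad
D_\eta^\NA=L^\NA-E_\eta^\NA .
\end{gather*}
Here $\mathcal B$ is the $\Q$-divisor supported on $\cX_0$ which represents
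$-K_{\cX/\A^1}-\cL$ and is determined by the trivialization over $\tau\neq0$.

The twist $(\cX_\xi,\cL_\xi)$ by $\xi\in N_\R$ has weights
$\lambda_i+\langle\chi_i,\xi\rangle$. Its J-energy is the largest normalized
weight minus the mean one:
\begin{equation}\label{twistJ}
\begin{gathered}
J^\NA(\cX_\xi,\cL_\xi)=\lim_{m\to\infty}\frac1{N_m}\sum_i
\Big(\ell(\xi)-\frac{\lambda_i+\langle\chi_i,\xi\rangle}m\Big),\\
\ell(\xi)=\max_i\frac{\lambda_i+\langle\chi_i,\xi\rangle}m .
\end{gathered}
\end{equation}
The number $\ell(\xi)$ is independent of the sufficiently divisible $m$, as
\eqref{supformula} below also shows. Put
\[
J_T^\NA=\inf_{\xi\in N_\R}J^\NA(\cX_\xi,\cL_\xi),\qquad
\Lambda^\NA=\inf_{\xi\in N_\R}\ell(\xi).
\]

\begin{dfn}[\cite{His19}]\label{stability}
The manifold $X$ is uniformly relatively D-stable if $m_X>0$, the group $G$ is
reductive, and for some $\e>0$ every $G$-equivariant test configuration
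satisfies $D_\eta^\NA\geq\e J_T^\NA$.
\end{dfn}

In \cite{His19} the groups $G$ and $T$ also contain the scalings of $-K_X$.
These act on every test configuration and do not change $J^\NA$, so the
condition is the same.

\subsection{Slopes}

A ray $u^t$, $t\geq0$, is \emph{compatible} with $(\cX,\cL)$ if $\phi_0+u^t$ is
induced by a locally bounded, rotation invariant psh metric on $\cL$ over the
closed unit disc. Two compatible rays differ by a bounded function. The
sections $\tau^{-\lambda_i}s_i$ generate $m\cL$, so the ray
\begin{equation}\label{FS}
u^t=\frac1m\log\sum_ie^{\lambda_it}\abs{s_i}^2
\end{equation}
is compatible. It lies in $\cP$, because $K$ preserves the filtration and the
inner product. We quote the classical slope formulas
\begin{equation}\label{classical}
\lim_{t\to\infty}\frac{L(u^t)}t=L^\NA,\qquad
\lim_{t\to\infty}\frac{E(u^t)}t=E^\NA
\end{equation}
for compatible rays, from \cite{Berm16} and \cite{BHJ19}. The second holds on
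every polarized manifold, with $E$ its ordinary Monge-Amp\`ere energy.

\begin{prop}\label{slopes}
For a $G$-equivariant test configuration and a compatible ray $u^t$ in $\cP$,
\[
\lim_{t\to\infty}\frac{E_\eta(u^t)}t=E_\eta^\NA,\qquad
\lim_{t\to\infty}\frac{\Lambda(u^t)}t=\Lambda^\NA .
\]
Moreover, $m_XJ_T^\NA\leq\Lambda^\NA-E_\eta^\NA\leq M_XJ_T^\NA$.
\end{prop}

\begin{proof}
Both functionals are increasing and commute with addition of constants, so we
may use the ray \eqref{FS}. The construction of $Y$, applied to the ample model
of $(\cX,\cL)$, gives a test configuration $\cY$ for $(Y,L_Y)$. The products of
$s_i$ with the monomials of degree $a_i$ in $z$ form a basis of
$H^0(Y,mL_Y)$ adapted to its filtration. Thus $\cY$ has the weights $\lambda_i$
with multiplicities $a_i+1$, and the ray
\[
(\phi_0+u^t)^Y=m^{-1}\log\sum_ie^{\lambda_it}\abs{s_i}^2\abs z^{2a_i}
\]
(written in a local frame) is compatible with $\cY$. By Lemma \ref{bundle} and
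Riemann-Roch, $\sum_i(a_i+1)\sim kmN_m$. So \eqref{classical} on $Y$ shows that
the slope of $E_\eta$ is
\[
\lim_{m\to\infty}\frac{\sum_i(a_i+1)\lambda_i}{m\sum_i(a_i+1)}=E_\eta^\NA .
\]

Next, for $\xi\in N_\R$ we have
\begin{equation}\label{supformula}
\begin{aligned}
\sup_X\big(\xi(e^{1/2})\cdot u^t\big)
&=\sup_X\frac1m\log\sum_ie^{\lambda_it+\langle\chi_i,\xi\rangle}\abs{s_i}^2\\
&=\max_i\frac{\lambda_it+\langle\chi_i,\xi\rangle}m+O(1),
\end{aligned}
\end{equation}
uniformly in $t$ and $\xi$. The infimum over $\xi$ gives
$\Lambda(u^t)=t\Lambda^\NA+O(1)$.

Finally, apply the slope formula for $E_\eta$ to the product test configuration
of $\xi\in N$. By Lemma \ref{invariance} we obtain
$\lim_mN_m^{-1}\sum_ig_i\langle\chi_i,\xi\rangle/m=0$, and this extends to
$\xi\in N_\R$ by linearity. Therefore
\[
\ell(\xi)-E_\eta^\NA=\lim_{m\to\infty}\frac1{N_m}\sum_ig_i
\Big(\ell(\xi)-\frac{\lambda_i+\langle\chi_i,\xi\rangle}m\Big),
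\]
where we used $N_m^{-1}\sum_ig_i\to1$. The terms in parentheses are
nonnegative. Compare with \eqref{twistJ} by means of \eqref{gi}, and take the
infimum over $\xi$.
\end{proof}

\begin{thm}\label{necessity}
A Fano manifold with a Mabuchi soliton is uniformly relatively D-stable.
\end{thm}

\begin{proof}
We have seen that $m_X>0$, that $G$ is reductive and that $D_\eta$ is coercive.
Taking slopes along \eqref{FS} gives
$D_\eta^\NA\geq\e(\Lambda^\NA-E_\eta^\NA)\geq\e\,m_XJ_T^\NA$.
\end{proof}

\section{From stability to the soliton}\label{main}

Let $X$ be uniformly relatively D-stable. By Proposition \ref{slopes} there is
$\e\in(0,1)$ such that
\begin{equation}\label{stable}
L^\NA\geq(1-\e)E_\eta^\NA+\e\Lambda^\NA
\end{equation}
for every $G$-equivariant test configuration. By Theorem \ref{analytic} it
suffices to prove that $D_\eta$ is coercive. Suppose that it is not, and let
$U$ be given by Proposition \ref{ray}.

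Integrals over $\Delta\times X$ are taken with respect to the product of
$\mu_0$ and the normalized area measure. For a rotation invariant function
$f\geq0$ this means $\int f=\int_0^\infty e^{-t}\,dt\int_Xf^t\mu_0$. Thus
\eqref{three} gives
\begin{equation}\label{divergence}
\int_{\Delta\times X}e^{-U}=\int_0^\infty e^{-L(u^t)-t}\,dt=\infty .
\end{equation}
We shall deduce from \eqref{stable} that this integral is finite.

\subsection{One test configuration}

\begin{lem}\label{nullstellensatz}
For every $p>0$ there is an integer $b\geq0$ such that
$\abs\tau^{2b}e^{-pU}$ is integrable on $\Delta\times X$.
\end{lem}

\begin{proof}
The integral $\int_Xe^{-pu^t}\mu_0$ is non-decreasing in $t$, and it is finite
for almost every $t$ by (F2). So $e^{-pU}$ is integrable outside every
neighborhood of $\{0\}\times X$. The multiplier ideal of $pU$ is coherent
\cite{Dem12}, and its zero set lies in the compact set $\{0\}\times X$. By the
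Nullstellensatz it contains a power of $\tau$.
\end{proof}

We need the Ohsawa-Takegoshi theorem \cite{OT87} in the following standard
form; see \cite{Dem92}, \cite{Dem12}.

\begin{thm}\label{OT}
There is an integer $m_0>0$, depending only on $(X,\phi_0)$, with the following
property. Let $m\geq1$, and let $U$ be $\omega_0$-psh on $\Delta\times X$. Then
there is $C$ such that, for each point $y=(\tau_0,x_0)$ with
$\abs{\tau_0}\leq1/2$, some holomorphic section $f$ of $-(m+m_0)K_X$ over
$\Delta\times X$ satisfies
\[
\abs{f(y)}^2=e^{mU(y)},\qquad\int_{\Delta\times X}\abs f^2e^{-mU}\leq C .
\]
\end{thm}

Indeed, \cite{OT87} gives such a section on $\Delta\times B$, where $B$ is a
coordinate ball about $x_0$ of uniform size. One multiplies it by a cut-off
function $\theta(x)$, and corrects the product by H\"ormander's estimate with
the additional weight $n\theta\log\abs{x-x_0}^2+\abs\tau^2$. The term
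$m_0\omega_0$ absorbs the negative curvature of this weight, and the weight
forces the correction to vanish on $\Delta\times\{x_0\}$.

\begin{prop}\label{approximation}
Let $m\geq1$ be such that $-lK_X$ is globally generated, where $l=m+m_0$. Then
there is a $G$-equivariant test configuration with a compatible ray $v^t$ in
$\cP$, such that the function $\Psi$ with slices $v^t$ satisfies
\[
\int_{\Delta\times X}e^{l\Psi-mU}<\infty,\qquad
\Psi\geq U-C\quad\text{on }\{\abs\tau\leq1/2\}\times X .
\]
\end{prop}

\begin{proof}
For integers $j\geq0$ put
\[
R_j=\Big\{s\in H^0(X,-lK_X):\
\int_{\Delta\times X}\abs{\tau^js}^2e^{-mU}<\infty\Big\}.
\]
These subspaces increase with $j$, and they exhaust $H^0(X,-lK_X)$ by Lemma
\ref{nullstellensatz}. They are invariant under $K$, hence under $G$. Choose an
$L^2(\mu_0)$-orthonormal basis $(s_i)$ adapted to them, let $j_i$ be the least
$j$ with $s_i\in R_j$, and set
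\[
\Psi=\frac1l\log\sum_i\abs{\tau^{j_i}s_i}^2 .
\]
This function is $K$-invariant, and $e^{l\Psi-mU}$ is integrable by the
definition of $j_i$.

The sections $\tau^{j_i}s_i$ define an ideal on $\A^1\times X$ which is
invariant under $\G_m\times G$ and cosupported in $\tau=0$. Let $\cX$ be its
normalized blow-up, with exceptional Cartier divisor $Z$, and let $\cL$ be the
pull-back of $-K_X$ minus $Z/l$. Then $l\cL$ is generated by the
$\tau^{j_i}s_i$. So $(\cX,\cL)$ is a $G$-equivariant test configuration, and
$\phi_0+\Psi$ is a smooth semipositive metric on $\cL$.

For the lower bound, take $y$ and $f$ as in Theorem \ref{OT}. Expand
$f=\sum_j\tau^j\s_j$ with $\s_j\in H^0(X,-lK_X)$. Since $U$ is rotation
invariant, Parseval's identity gives
$\sum_j\int\abs{\tau^j\s_j}^2e^{-mU}\leq C$. In particular $\s_j\in R_j$.
Hence $f=\sum_if_i(\tau)s_i$, where $f_i$ vanishes at $0$ to order at least
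$j_i$. As $U\leq0$, we also have $\sum_i\int_\Delta\abs{f_i}^2\leq C$. The mean
value inequality and the Schwarz lemma yield
$\abs{f_i(\tau)}\leq C'\abs\tau^{j_i}$ for $\abs\tau\leq1/2$, with $C'$
independent of $y$. Therefore
\[
e^{lU(y)}\leq e^{mU(y)}=\abs{f(y)}^2\leq C''e^{l\Psi(y)}.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem A}

By Lemma \ref{nullstellensatz}, fix $b$ such that $\abs\tau^{2b}e^{-2U}$ is
integrable. Then fix $m$ so large that $-lK_X$ is globally generated and
\begin{equation}\label{choice}
l\e\geq2b(m_0+1),\qquad l=m+m_0 .
\end{equation}
Consider the test configuration of Proposition \ref{approximation}. Since
$v^t\geq u^t-C$ for large $t$, and since $E_\eta$ and $\Lambda$ are increasing,
\eqref{three} and Proposition \ref{slopes} give
\[
E_\eta^\NA\geq-1,\qquad\Lambda^\NA\geq0 .
\]
Hence $L^\NA\geq-1+\e$ by \eqref{stable}. By \eqref{classical},
\[
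\int_{\Delta\times X}\abs\tau^{-\e}e^{-\Psi}
=\int_0^\infty e^{-L(v^t)-(1-\e/2)t}\,dt<\infty .
\]
We now have three integrable functions
\[
A_1=e^{l\Psi-mU},\qquad A_2=\abs\tau^{-\e}e^{-\Psi},\qquad
A_3=\abs\tau^{2b}e^{-2U}.
\]
Put $q=1+l+(m_0+1)=m+2m_0+2$. By \eqref{choice}, almost everywhere
\[
A_1A_2^lA_3^{m_0+1}=\abs\tau^{2b(m_0+1)-l\e}e^{-qU}\geq e^{-qU}.
\]
The inequality of arithmetic and geometric means gives
\begin{equation}\label{AMGM}
e^{-U}\leq\frac{A_1+lA_2+(m_0+1)A_3}{q}.
\end{equation}
So $e^{-U}$ is integrable, contrary to \eqref{divergence}. Thus $D_\eta$ is
coercive, and $X$ admits a Mabuchi soliton by Theorem \ref{analytic}. Together
with Theorem \ref{necessity}, this proves Theorem A. \qed

\end{document}
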